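\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[numbib,nottoc]{tocbibind}
\usepackage[bookmarksnumbered,colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bfseries Secant lines and the exotic complex structure on \(\mathbb{CP}^{6}\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}
\begin{abstract}
The Hilbert square of a complex six-sphere is diffeomorphic, but not
biholomorphic, to \(\mathbb{CP}^6\), and its exceptional divisor corresponds to
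the quadric \(Q^5\). We give a short proof of this theorem of Liu, Xia and Xu.
Cutting either manifold open along its divisor produces the same manifold with
boundary: the space of affine lines in \(\mathbb R^7\) that meet the closed unit
ball. A linear change of tangent directions matches the two boundary
fibrations, and uniqueness of collars gives the diffeomorphism.
\end{abstract}

\section{The Hilbert square of a six-sphere}\label{sec:hilbert}
\begin{theorem}[Liu--Xia--Xu]\label{thm:square}
Suppose that the complex threefold \(M\) is diffeomorphic to \(S^6\). Write
\(H=M^{[2]}\) for its Hilbert square and \(E\subset H\) for the exceptional
divisor. Then some diffeomorphism \(H\to\mathbb{CP}^6\) carries \(E\) onto the
smooth quadric \(Q^5\). Moreover, \(\langle c_1(TH),[\ell]\rangle=1\) for every
projective line \(\ell\) in a fiber of \(E\to M\), so \(H\) and standard
\(\mathbb{CP}^6\) are different complex manifolds.
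\end{theorem}

Liu, Xia and Xu \cite[Theorem~1.1]{liu-xia-xu} discovered and proved this
result. The first threefolds satisfying its hypothesis were constructed by
Alp\"oge, working with Claude \cite{alpoge}. Engel \cite{engel} wrote a
self-contained account, and Viaclovsky \cite{viaclovsky} found examples with
arbitrarily large deformation spaces. Katzarkov, Lee, Lupercio, Meersseman and
Verjovsky \cite{barcodes} studied the double complexes of forms on the resulting
sixfolds, referring to \cite{liu-xia-xu} for their smooth type. Our argument
does not depend on how \(M\) is constructed.

The proof in \cite[\S3]{liu-xia-xu} builds an auxiliary closed manifold by
gluing a disk bundle to the space of unordered pairs. It identifies this
manifold with \(H\) through a tubular map that is holomorphic on fibers. It then
deforms the almost complex structure, the metric and the tubular map together,
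and applies Ehresmann's theorem to the family of glued pairs. At the octonionic
end it corrects a cross-product map by a radial factor, and computes in the
normal coordinate to show that the result is a local diffeomorphism along the
divisor.

We instead cut both manifolds open. Let \(W\) be the space of affine lines in
\(\mathbb R^7\) that meet the closed unit ball. Intersecting a line with the
sphere and taking a cross product give two maps
\[
        H\ \xleftarrow{\ \alpha\ }\ W\ \xrightarrow{\ \beta\ }\ \mathbb{CP}^6 .
\]
A single first derivative shows that each is a system of polar coordinates
about the divisor, and uniqueness of collars then takes care of smoothness
across it. The auxiliary manifold, the holomorphic tubular map, the family of
manifolds and the radial correction all become unnecessary. We take two ideas
from \cite{liu-xia-xu}: the cross-product formula, without its radial factor,
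and the homotopy to the octonionic almost complex structure. The facts needed
about both are proved below.

Section~\ref{sec:local} recalls the local model of \(H\) and settles the
assertion about \(c_1\). Section~\ref{sec:smooth} constructs the
diffeomorphism.

\subsection{The local model and the first Chern class}\label{sec:local}
One obtains \(H\) by blowing up the diagonal of \(M\times M\) and dividing by
the exchange of factors \cite{totaro}. Thus \(H\setminus E\) is the manifold of
unordered pairs of distinct points, and \(E=\mathbb P(TM)\) is the bundle of
complex tangent lines. For a holomorphic chart \(\phi:U\to\mathbb C^3\) and
distinct \(x,y\in U\), put
\[
        m=\tfrac12\bigl(\phi(x)+\phi(y)\bigr),\qquad
        w=\tfrac12\bigl(\phi(x)-\phi(y)\bigr).
\]
The blow-up replaces \(w\) by the point \(([w],w)\) of
\(\mathcal O_{\mathbb{CP}^2}(-1)\), and the quotient by \(w\mapsto-w\) squares
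the fiber coordinate. Therefore
\begin{equation}\label{eq:chart}
        \{x,y\}\longmapsto\bigl(m,\ [w],\ w\otimes w\bigr)
\end{equation}
extends to an open holomorphic embedding of \(U^{[2]}\) in
\(\mathbb C^3\times\operatorname{Tot}\mathcal O_{\mathbb{CP}^2}(-2)\). It sends
\((p,\mathbb Cv)\in E\) to \((\phi(p),[d\phi_p v],0)\). A change of chart
\(\psi\) replaces \(w\) by \(d\psi_m w+O(|w|^3)\). Hence the maps
\(d\phi\otimes d\phi\) patch together and identify the normal bundle of \(E\)
with \(\lambda^{\otimes2}\), where \(\lambda\) is the tautological line bundle
on \(\mathbb P(TM)\).

The Chern number is computed as in \cite[\S1.1]{liu-xia-xu}. By
\eqref{eq:chart}, the restriction of \(TH\) to a fiber of \(E\to M\) is
\(\mathcal O^{\oplus3}\oplus T\mathbb{CP}^2\oplus\mathcal O(-2)\). Its degree
on \(\ell\) is \(0+3-2=1\). On standard \(\mathbb{CP}^6\) the class \(c_1\) is
divisible by seven and cannot take the value \(1\). This excludes a
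biholomorphism.

\medskip
\noindent{\bf Disclosure of AI assistance.}
This note was written by Claude, an AI model.

\section{The diffeomorphism type of the pair}\label{sec:smooth}
We first show that polar coordinates about a submanifold determine the ambient
smooth manifold (Subsection~\ref{proof:collar}). We then exhibit such
coordinates on \(H\) and on \(\mathbb{CP}^6\), with the same domain
(Subsections~\ref{proof:secant} and~\ref{proof:cross}). The last step matches
them along the boundary (Subsection~\ref{proof:match}).

\subsection{Polar coordinates determine the smooth pair}\label{proof:collar}
J\"anich \cite{janich} defined the radial blow-up, which replaces a submanifold
by its normal rays. Karshon \cite{karshon} studies its relation to Lerman's
cutting construction \cite{lerman}. The lemma below is an elementary form of
the familiar principle that a radial blow-up can be undone.

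Let \(\nu\) be a real vector bundle over a closed manifold \(Z\), and let \(W\)
be a compact manifold whose boundary is identified with the bundle of rays in
\(\nu\). Let \(N\) be a closed manifold containing \(Z\) as a submanifold, with
normal bundle identified with \(\nu\). Call a smooth map \(\pi:W\to N\)
\emph{polar for \(\nu\)} if
\begin{itemize}
\item[(a)] it maps \(W\setminus\partial W\) diffeomorphically onto
\(N\setminus Z\);
\item[(b)] it restricts to the projection \(\partial W\to Z\), and at each
\(u\in\partial W\) it sends an inward vector to a vector whose normal component
is a nonzero element of the ray \(u\).
\end{itemize}
The choice of inward vector is immaterial, since \(\pi(\partial W)\subset Z\).

We use uniqueness of collars in the following form \cite[\S13]{brocker-janich}.
If \(c,c':\partial W\times[0,\varepsilon)\to W\) are smooth collars, there is a
diffeomorphism \(h\) of \(W\) with \(h\circ c=c'\) near
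\(\partial W\times\{0\}\). It can be supported in any given neighborhood of
\(\partial W\).

\begin{lemma}\label{lem:polar}
If \(\pi:W\to N\) and \(\pi':W\to N'\) are polar for \(\nu\), then there is a
diffeomorphism \(N\to N'\) that restricts to the identity of \(Z\).
\end{lemma}

\begin{proof}
Give \(\nu\) a metric and regard \(\partial W\) as its unit sphere bundle. By
the tubular neighborhood theorem, identify neighborhoods of \(Z\) in \(N\) and
\(N'\) with a disk bundle in \(\nu\), inducing the given identifications of
normal bundles. Take any collar coordinates \((u,t)\) on \(W\). Since
\(\pi(u,0)\) lies in the zero section, for small \(t\) we can write
\(\pi(u,t)=t\,f(u,t)\), where \(f\) is a smooth map to \(\nu\) and the
multiplication is fiberwise. By (b), \(f(u,0)\) is a positive multiple of
\(u\). The map
\[
       (u,t)\longmapsto\bigl(f/|f|,\ t\,|f|\bigr)\in\partial W\times[0,\infty)
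\]
is therefore the identity at \(t=0\), where its second component has positive
\(t\)-derivative. By the inverse function theorem and compactness, it is
invertible near \(t=0\). Its inverse is a collar \(c\) with
\(\pi(c(u,r))=ru\). In the same way we get a collar \(c'\) with
\(\pi'(c'(u,r))=ru\).

Choose \(h\) as above. By (a), \(\pi'\circ h\circ\pi^{-1}\) is a diffeomorphism
\(N\setminus Z\to N'\setminus Z\). It sends \(ru\) to \(ru\) for all small
\(r>0\), so it extends across \(Z\) as the identity of a disk bundle.
\end{proof}

\subsection{Secant lines and the Hilbert square}\label{proof:secant}
James, Thomas, Toda and Whitehead \cite{jttw} describe the unordered pairs of
distinct points on a sphere as a vector bundle over real projective space.
Totaro \cite{totaro} treats the unordered pairs on a complex manifold as the
interior of a manifold whose boundary is a circle bundle over the exceptional
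divisor. We realize this boundary by the tangent lines of the round sphere.

Let \(S\subset\mathbb R^7\) be the unit sphere. From now on
\[
      W=\bigl\{(a,L): L\in\mathbb{RP}^6,\ a\in L^\perp,\ |a|\le1\bigr\},
      \qquad \rho=1-|a|^2 .
\]
This closed disk bundle parametrizes the affine lines \(a+L\) that meet the
closed unit ball. Its boundary \(\{\rho=0\}\) is the bundle of real lines in
\(TS\). For \(a\ne0\) we use the coordinates \(p=a/|a|\), \(L\subset T_pS\) and
\(\rho\). We write \(L=\mathbb Rv\) with \(v\) a unit vector, chosen locally.

For an almost complex structure \(J\) on \(S\), let \(\nu_J\) be the square of
the tautological complex line bundle on \(\mathbb P(TS,J)\). On each complex
tangent line the map \(v\mapsto v\otimes v\) doubles angles. Hence
\begin{equation}\label{eq:rays}
        (p,\mathbb Rv)\longmapsto\mathbb R_{>0}\cdot(v\otimes v)
\end{equation}
identifies \(\partial W\) with the bundle of rays in \(\nu_J\). The phrase
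``polar for \(\nu_J\)'' will always refer to this identification.

Identify \(M\) smoothly with \(S\), and let \(J\) now be the complex structure
of \(M\). By Section~\ref{sec:local}, the normal bundle of \(E\) is \(\nu_J\).

\begin{proposition}\label{prop:alpha}
The map \(\alpha:W\to H\) given by
\[
  \alpha(a,\mathbb Rv)=\{a+\sqrt\rho\,v,\ a-\sqrt\rho\,v\}\quad(\rho>0),\qquad
  \alpha(p,\mathbb Rv)=(p,\mathbb Cv)\in E\quad(\rho=0)
\]
is polar for \(\nu_J\).
\end{proposition}

\begin{proof}
On the interior, \(\alpha\) is smooth and has the smooth inverse
\(\{x,y\}\mapsto\bigl(\tfrac12(x+y),\mathbb R(x-y)\bigr)\). This is (a).

Near a boundary point, take a holomorphic chart \(\phi\) and put
\[
  \gamma(t)=\phi\bigl(\sqrt{1-t^2}\,p+tv\bigr),\qquad
  m=\frac{\gamma(t)+\gamma(-t)}2,\qquad
  D=\frac{\gamma(t)-\gamma(-t)}{2t}.
\]
Both \(m\) and \(D\) are smooth in \((p,v,t)\) and even in \(t\). At \(t=0\)
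their values are \(\phi(p)\) and \(d\phi_pv\ne0\). As in Whitney's theorem
\cite{whitney}, they are smooth functions of \((p,v,\rho)\) up to \(\rho=0\),
where \(\rho=t^2\). Indeed, \(\partial_\rho=(2t)^{-1}\partial_t\) takes smooth
even functions of \(t\) to smooth even functions, so all partial derivatives
extend continuously to \(\rho=0\). The half-difference of our pair is \(tD\),
so in the chart \eqref{eq:chart}
\[
          \alpha=\bigl(m,\ [D],\ \rho\,D\otimes D\bigr).
\]
This is smooth up to the boundary. The normal component of
\(\partial_\rho\alpha\) at \(\rho=0\) is \(d\phi_pv\otimes d\phi_pv\), which
represents \(v\otimes v\in\nu_J\). This is (b).
\end{proof}

\subsection{The cross product and \texorpdfstring{\(\mathbb{CP}^6\)}{CP6}}\label{proof:cross}
L\^e, Seade and Verjovsky \cite{le-seade-verjovsky} and Audin \cite{audin}
recover \(\mathbb{CP}^n\) from a disk bundle over \(\mathbb{RP}^n\) by
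collapsing circles in its boundary. Bryant \cite{bryant} and Kotschick and
Thung \cite[Proposition~8]{kotschick-thung} identify the complex tangent lines
of the octonionic six-sphere with the points of \(Q^5\). Liu, Xia and Xu
\cite[\S3.2]{liu-xia-xu} combined the two descriptions. We need only the
first-order behavior of their map, with the radial factor omitted.

The octonionic cross product on \(\mathbb R^7\) is bilinear and skew. For each
unit vector \(v\), the map \(b\mapsto v\times b\) is an isometry of \(v^\perp\)
with square \(-1\). In particular, \(I_pv=p\times v\) is an orthogonal almost
complex structure on \(S\), and
\begin{equation}\label{eq:cross}
   a\mapsto a\times v\quad\text{and}\quad b\mapsto v\times b
   \quad\text{are mutually inverse isometries of }v^\perp .
\end{equation}
Write \(z\cdot z=\sum z_j^2\) for \(z\in\mathbb C^7\), so that
\(Q^5=\{[z]:z\cdot z=0\}\). For real vectors \(v,b\) we have
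\begin{equation}\label{eq:square}
        (v+ib)\cdot(v+ib)=|v|^2-|b|^2+2i\,v\cdot b .
\end{equation}

\begin{proposition}\label{prop:beta}
The quadric \(Q^5\) and its normal bundle can be identified with
\(\mathbb P(TS,I)\) and \(\nu_I\) in such a way that the smooth map
\[
       \beta:W\to\mathbb{CP}^6,\qquad \beta(a,\mathbb Rv)=[v+i\,a\times v],
\]
is polar for \(\nu_I\).
\end{proposition}

\begin{proof}
The representative \(z=v+i\,a\times v\) satisfies \(z\cdot z=\rho\), so
\(\beta\) maps the interior into the complement of \(Q^5\). Conversely, a point
outside \(Q^5\) has a representative \(v+ib\) of positive square with
\(|v|=1\). It is unique up to sign and can locally be chosen smoothly. By
\eqref{eq:square}, \(b\perp v\) and \(|b|<1\). By \eqref{eq:cross},
\([v+ib]\mapsto(v\times b,\mathbb Rv)\) is a smooth inverse of \(\beta\) on the
interior. This is (a).

A point of \(Q^5\) has a representative \(v+ib\) with \(v,b\) orthonormal,
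unique up to a complex scalar of modulus one. By \eqref{eq:cross}, the map
\((p,v)\mapsto z=v+iI_pv\) is a diffeomorphism from the unit tangent bundle of
\(S\) onto the set of these representatives. Replacing \(v\) by \(I_pv\)
multiplies \(z\) by \(-i\). Hence replacing \(v\) by \(e^{\theta I_p}v\)
multiplies \(z\) by \(e^{-i\theta}\), and we obtain a diffeomorphism
\(\mathbb P(TS,I)\cong Q^5\). Under it, \(\beta|_{\partial W}\) is the
projection.

The normal component of the velocity of a curve \([z(r)]\) with \(z(0)=z\) is
measured by the complex number
\(s=\frac{d}{dr}\big|_{r=0}\,z(r)\cdot z(r)\). The substitution above
multiplies \(s\) by \(e^{-2i\theta}\) and \(v\otimes v\) by \(e^{2i\theta}\).
Thus \(s\,v\otimes v\) is well defined, and it identifies the normal bundle of
\(Q^5\) with \(\nu_I\). Along the inward curve
\(\rho\mapsto(\sqrt{1-\rho}\,p,\mathbb Rv)\) we have \(z\cdot z=\rho\). So
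\(s=1\), and the normal component is \(v\otimes v\). This is (b).
\end{proof}

\subsection{Matching the two boundaries}\label{proof:match}
The almost complex structures on \(S^6\) inducing a given orientation form a
connected space; see Bryant \cite{bryant-chern} and Ferlengez, Granja and
Milivojevi\'c \cite{ferlengez}. We recall the reason, which is also used in
\cite[\S3.1]{liu-xia-xu}, and turn a path of structures into a path of bundle
automorphisms by the usual transport equation.

\begin{lemma}\label{lem:gauge}
If \(J\) and \(I\) induce the same orientation on \(S\), there is a smooth path
\(G_r\), \(0\le r\le1\), of automorphisms of \(TS\) covering the identity, with
\(G_r=\mathrm{id}\) for \(r\le\frac12\) and \(G_1J=IG_1\).
\end{lemma}

\begin{proof}
Both structures are sections of a bundle over \(S\) with fiber
\[
    GL^+(6,\mathbb R)/GL(3,\mathbb C)\simeq SO(6)/U(3)\cong\mathbb{CP}^3 .
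\]
They are homotopic over one hemisphere because the fiber is connected. The
obstruction to extending the homotopy over the other lies in
\(\pi_6(\mathbb{CP}^3)=\pi_6(S^7)=0\). After smoothing, we have a path \(J_r\)
with \(J_r=J\) for \(r\le\frac12\) and \(J_1=I\). In each tangent space solve
the linear equation \(\dot G_r=\frac12J_r\dot J_rG_r\) with
\(G_0=\mathrm{id}\). Since \(J_r^2=-1\) and \(J_r\dot J_r=-\dot J_rJ_r\),
\[
  \frac{d}{dr}\bigl(G_r^{-1}J_rG_r\bigr)
  =G_r^{-1}\bigl(-\tfrac12J_r\dot J_rJ_r+\dot J_r+\tfrac12J_r^2\dot J_r\bigr)G_r=0 .
\]
Hence \(G_1^{-1}IG_1=J\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Choose the identification of \(M\) with \(S\) so that \(J\) and \(I\) induce
the same orientation, changing it by a reflection if they do not. With \(G_r\)
as in Lemma~\ref{lem:gauge}, define
\[
       \Gamma:W\to W,\qquad \Gamma(rp,L)=(rp,\,G_rL)
       \qquad(p\in S,\ L\subset T_pS,\ 0<r\le1),
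\]
and \(\Gamma(0,L)=(0,L)\). This map is the identity for \(|a|\le\frac12\), and
using \(G_r^{-1}\) gives its inverse. So it is a diffeomorphism.

The complex linear isomorphism \(G_1:(TS,J)\to(TS,I)\) identifies
\(\mathbb P(TS,J)\) with \(\mathbb P(TS,I)\), and \(\nu_J\) with \(\nu_I\) by
\(v\otimes v\mapsto G_1v\otimes G_1v\). By \eqref{eq:rays}, the induced map on
rays is \(\Gamma|_{\partial W}\). Proposition~\ref{prop:beta} therefore shows
that \(\beta\circ\Gamma\) is polar for \(\nu_J\). So is \(\alpha\), by
Proposition~\ref{prop:alpha}. Lemma~\ref{lem:polar} gives a diffeomorphism
\((H,E)\cong(\mathbb{CP}^6,Q^5)\). The remaining assertions were proved in
Section~\ref{sec:local}.
\end{proof}

\begin{remark}[A formula away from the divisor]
The map \(h\) in Lemma~\ref{lem:polar} can be supported as close to
\(\partial W\) as we please. Outside any prescribed neighborhood of \(E\), the
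diffeomorphism can therefore be taken to be \(\beta\circ\Gamma\circ\alpha^{-1}\):
\[
   \{x,y\}\longmapsto[u+i\,a\times u],\qquad
   a=\tfrac12(x+y),\qquad u=G_{|a|}(x-y).
\]
Here \(x-y\) is regarded as a tangent vector at \(a/|a|\), and \(u=x-y\) when
\(a=0\).
\end{remark}

\end{document}
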